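\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\calL}{\mathcal{L}}

\title{Single-Pass Pivot for Correlation Clustering:\\ A Proof by Swapping Two Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chakrabarty and Makarychev that Correlation Clustering can be approximated within a factor of $3+\varepsilon$ in one pass with $O(n/\varepsilon)$ words of memory. The original analysis combines the known guarantee for the Pivot algorithm with a submartingale argument. We obtain both parts from one observation about swapping two vertices in the random ordering. The proof is self-contained and gives the factor $3+2/(k-1)$ in place of $3+6/(k-1)$, where $k$ is the number of neighbours stored per vertex.
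\end{abstract}

\section{Introduction}

This paper simplifies the analysis of a streaming algorithm for Correlation Clustering, a problem posed by \citet{bansal2004}. The input is a complete graph on a set $V$ of $n$ vertices, in which each edge is either positive (its endpoints are similar) or negative (they are not). A partition of $V$ into clusters makes a \emph{mistake} on each positive edge that it cuts and on each negative edge that it leaves inside a cluster. We want to make as few mistakes as possible, and we write $OPT$ for the minimum number.

The problem is APX-hard \citep{charikar2005}. \citet{ailon2008} obtained a $3$-approximation with the \textsc{Pivot} algorithm, which repeatedly forms a cluster from a random remaining vertex and its remaining positive neighbours. Linear programming leads to better factors, including $2.06$ by \citet{chawla2015}, $1.994+\varepsilon$ by \citet{cohen2022}, and $1.387$ in a recent preprint by \citet{garcia2026}.

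The simplicity of \textsc{Pivot} makes it a natural starting point for streaming algorithms. \citet{behnezhad2023} turned it into a single-pass $5$-approximation with $O(n)$ words of memory, and \citet{cambus2025} reached $3+\varepsilon$ with $O(n\log n)$ words. Then \citet{chakrabarty2023} showed that the factor $3+\varepsilon$ needs only $k=O(1/\varepsilon)$ stored neighbours per vertex.

\paragraph{Our Results.} We give a new proof of the last result, for the same algorithm. The original proof passes to a second, equivalent algorithm. It bounds one part of the cost by quoting a per-step guarantee for \textsc{Pivot}. For the other part, it combines several time-dependent quantities into a potential function and verifies that this function is a submartingale.

We need no second algorithm, potential function, or conditional expectation. Our only probabilistic tool, besides linearity of expectation, is that swapping two fixed vertices is a bijection on orderings (Lemma~\ref{lem:swap}). Applied to triangles, it gives the term $3$. Applied to paths with two edges, it gives the term $O(1/k)$.

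\paragraph{Semi-streaming Model.} We work in the model of \citet{feigenbaum2005}. The vertex set is known in advance, and the edges arrive one at a time in an arbitrary order. The algorithm makes one pass, discards the negative edges, and outputs a clustering at the end. A word of memory holds an integer from $1$ to $n$.

\begin{theorem}\label{thm:main}
For every integer $k\ge 2$, Algorithm 1 (Figure~\ref{fig:alg}) is a randomized polynomial-time single-pass algorithm whose expected number of mistakes is at most
$$\Big(3+\frac{2}{k-1}\Big)\,OPT=\big(3+O(1/k)\big)\,OPT.$$
It needs $O(kn)$ words of memory, $O(\log k)$ time per edge of the stream, and $O(kn)$ time after the stream ends.
\end{theorem}

\citet{chakrabarty2023} proved this with the factor $3+6/(k-1)$, for the same range of $k$. Our smaller constant is just a matter of tighter bookkeeping. For $k=1$, Algorithm 1 is the $5$-approximation algorithm of \citet{behnezhad2023}.

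\subsection{Related Work}

We keep the outline of \citet{chakrabarty2023}: divide the mistakes between pivots and singletons, and pay for the latter with a $1/k$ fraction of the cut edges. Our contribution is the direct count that justifies this payment (Lemma~\ref{lem:singleton}). Lemma~\ref{lem:pivot} is the bad-triangle argument of \citet{ailon2008}, which we prove in full. Lemma~\ref{lem:swap} is a one-sided form of the symmetry behind their argument: it allows one of the two vertices to be clustered already.

Other truncations of \textsc{Pivot} also lose little. \citet{behnezhad2022} limit the number of parallel rounds. Their proof builds on the analysis of the random greedy independent set by \citet{yoshida2009}, and both papers count by modifying the random ordering, in their case along long paths. \citet{dalirrooyfard2024} limit the size of the recursion tree and use a potential function, a method that they later adapted to independent sets \citep{dalirrooyfard2026}. The 2024 paper also records the time at which each vertex is settled, as we do, and uses the fact that the triangle argument bounds the number of cut edges by $2\,OPT$.

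\section{Single-Pass Streaming Algorithm}

We first recall the algorithm of \citet{chakrabarty2023}. Let $N(v)$ consist of $v$ and all vertices joined to $v$ by a positive edge. We call its elements the \emph{neighbours} of $v$. The algorithm orders $V$ at random, and we write $u\prec v$ if $u$ precedes $v$. During the stream, it collects the set $A(v)$ of the first $k$ neighbours of each vertex $v$ in this ordering (all of them if there are fewer than $k$). Afterwards, each $v$ searches $A(v)$ for a pivot.

\begin{figure}[ht]
\begin{mdframed}[linewidth=0.5pt]
\textbf{Initialization phase}
\begin{itemize}[nosep]
\item Order $V$ uniformly at random. Set $A(v)=\{v\}$ for all $v$.
\end{itemize}
\textbf{Streaming phase}
\begin{itemize}[nosep]
\item When a positive edge $uv$ arrives, insert $u$ into $A(v)$ and $v$ into $A(u)$. Trim each of the two sets to its first $k$ elements in the ordering.
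\end{itemize}
\textbf{Pivot selection and clustering}
\begin{itemize}[nosep]
\item Take the vertices $v$ in order. Scan $A(v)$ in order until the scan meets a pivot or $v$ itself.
\begin{itemize}[nosep]
\item If it meets a pivot, add $v$ to the cluster of that pivot.
\item If it meets $v$, make $v$ a \emph{pivot} and open a new cluster containing $v$.
\item If it meets neither, make $v$ a \emph{singleton}, which stays alone in its cluster.
\end{itemize}
\end{itemize}
\end{mdframed}
\caption{Algorithm 1, due to \citet{chakrabarty2023}.}
\label{fig:alg}
\end{figure}

We store each $A(v)$ in a balanced search tree keyed by position in the ordering. The trees, the ordering, and the cluster labels occupy $O(kn)$ words. Initialization takes $O(n)$ time, an edge takes $O(\log k)$ time, and each of the $n$ scans takes $O(k)$ time. This proves the resource bounds in Theorem~\ref{thm:main}.

\subsection{Approximation Factor}

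Let $s(v)$ be the vertex at which the scan of $v$ stops. If $v$ is not a singleton, then $s(v)$ is the pivot of its cluster. If $v$ is a singleton, then $v\notin A(v)$, so $A(v)$ consists of $k$ non-pivots preceding $v$, and $s(v)$ is the last of them. For a vertex $w$, define the set of vertices \emph{live} at $w$ by
$$L(w)=\{v\in V:\ w\preceq s(v)\}.$$

\begin{claim}\label{cl:live}
For every ordering and every vertex $w$:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item No vertex of $L(w)$ precedes $w$, and $w\in L(w)$ if and only if $w$ is a pivot.
\item If $w$ is a pivot, then its cluster is $N(w)\cap L(w)$.
\item The set $L(w)$ is a function of the sequence of vertices preceding $w$ alone.
\end{enumerate}
\end{claim}
\begin{proof}
Part (a) holds because $s(v)\preceq v$, with equality exactly for pivots. Part (b) holds because $N(w)\cap L(w)$ is the set of vertices whose scan reaches $w$. For (c), note that $v\in L(w)$ if and only if the sequence contains fewer than $k$ neighbours of $v$ and none of them is a pivot. By (a), the same rule applied to shorter prefixes determines the pivots of the sequence one after another.
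\end{proof}

\begin{lemma}[Swapping]\label{lem:swap}
Fix vertices $u,w$ and a family $\calL$ of subsets of $V$, all containing $u$. Then
$$\Pr\big(L(w)\in\calL\big)\le\Pr\big(L(u)\in\calL\big).$$
\end{lemma}
\begin{proof}
Take an ordering with $L(w)\in\calL$ and swap $u$ and $w$. By (a), $u$ did not precede $w$, so the sequence that used to precede $w$ now precedes $u$. By (c), the new $L(u)$ equals the old $L(w)$. Thus the swap maps the orderings in the first event injectively into the second.
\end{proof}

We say that an edge $uv$ is \emph{settled} by the earlier of the vertices $s(u)$ and $s(v)$, which may coincide. A mistake of the algorithm is a \emph{pivot mistake} if it is settled by a pivot, and a \emph{singleton mistake} otherwise. Let $P$ and $S$ be the numbers of mistakes of these two kinds, and let $P^+$ be the number of pivot mistakes on positive edges. A singleton mistake has a singleton endpoint, so it is a positive edge. Hence the algorithm cuts exactly $P^++S$ positive edges.

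\begin{lemma}\label{lem:pivot}
The pivot mistakes satisfy $\E[P]\le 3\,OPT$ and $\E[P^+]\le 2\,OPT$.
\end{lemma}
\begin{proof}
A triangle is \emph{bad} if it has two positive edges and one negative edge. By (a) and (b), an edge $uv$ is settled by a pivot $w$ exactly when $u,v,w\in L(w)$ and $N(w)$ contains $u$ or $v$. The edge is then a mistake if and only if it is negative with both endpoints in $N(w)$, or positive with just one. In other words, $uv$ is a pivot mistake settled by $w$ if and only if $T=\{u,v,w\}$ is a bad triangle and $T\subseteq L(w)$.

By Lemma~\ref{lem:swap}, applied in both directions to the family of supersets of $T$, the probability $p_T=\Pr(T\subseteq L(w))$ is the same for all three $w\in T$. Each edge $e$ is settled by only one vertex, so
$$\sum_{\text{bad }T\supset e}p_T=\Pr(e\text{ is a pivot mistake})\le 1.$$
Summing over all edges gives $\E[P]=3\sum_T p_T$, and summing over positive edges gives $\E[P^+]=2\sum_T p_T$. Every clustering makes a mistake in every bad triangle, so summing over the mistakes of an optimal clustering gives $\sum_T p_T\le OPT$.
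\end{proof}

We show below that $k\,\E[S]\le\E[P^++S]$. Together with Lemma~\ref{lem:pivot}, this yields
$$\E[P+S]\le\E[P]+\frac{\E[P^+]}{k-1}\le\Big(3+\frac{2}{k-1}\Big)\,OPT.$$
The next lemma therefore completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:singleton}
The singleton mistakes satisfy $k\,\E[S]\le\E[P^++S]$.
\end{lemma}
\begin{proof}
A \emph{path} is an ordered triple $(u,v,w)$ of distinct vertices such that $uv$ and $vw$ are positive. The edge $uw$ may have either sign. The path is \emph{open at} a vertex $x$ if $u,v\in L(x)$ and $w\notin L(x)$. We fix an ordering and count the paths that are open at each of their two ends.

\emph{At least $kS$ paths $(u,v,w)$ are open at $w$.} Write a singleton mistake as $uv$ with $s(v)\preceq s(u)$, so that $v$ is a singleton. Each of the $k$ vertices $w\in A(v)$ satisfies $w\preceq s(v)\preceq s(u)$, and so $u,v\in L(w)$. Since $w$ is not a pivot, $w\notin L(w)$ by (a). Thus every singleton mistake is the first edge of $k$ such paths.

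\emph{At most $P^++S$ paths $(u,v,w)$ are open at $u$.} For such a path, (a) and (b) show that $u$ is a pivot whose cluster contains $v$ but not $w$. Hence $vw$ is a cut positive edge. This edge determines the path, because $s(w)\prec u=s(v)$: the vertex $v$ is the endpoint whose scan stops later in the ordering, and $u$ is its pivot.

By Lemma~\ref{lem:swap}, applied to the sets that contain $u$ and $v$ but not $w$, a path is no more likely to be open at $w$ than at $u$. Summing over all paths, we get
\[
k\,\E[S]\le\sum_{(u,v,w)}\Pr\big((u,v,w)\text{ is open at }w\big)
\le\sum_{(u,v,w)}\Pr\big((u,v,w)\text{ is open at }u\big)\le\E[P^++S].\qedhere
\]
\end{proof}

\end{document}
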